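\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newcommand{\M}{\mathfrak M}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\EE}{\mathbb E}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\olt}{\,\overline{\otimes}\,}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\title{\bf Irreducible Kink Sectors and the Split Property for Wedges
in Massive Two-Dimensional Quantum Field Theory Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Schlingemann proved that any two vacua of a $P(\phi)_2$ or Yukawa$_2$
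model are interpolated by a kink state. His kink representations are
reducible. He left open whether they decompose into irreducible ones,
and whether the interacting vacua have the split property for wedges.
We answer both questions affirmatively for vacua with a mass gap.
For an arbitrary causal dynamics on the Cauchy data of massive free
fields, every locally Fock vacuum with a mass gap has the split property
for wedges, at all distances. No nuclearity or entropy bound is assumed.
Two such vacua are interpolated by a pure kink state. In a Bose theory
its sector is unique, and every interpolating representation is a
multiple of it. With Fermi fields the same holds up to the Bose--Fermi
automorphism.
\end{abstract}

\section{Introduction}

A quantum field theory in $1+1$ dimensions which has several vacua is
expected to have sectors that look like one vacuum far to the left and
like another one far to the right. These are the kink sectors. We
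determine them, for massive vacua, in a class of theories which contains
the $P(\phi)_2$ and Yukawa$_2$ models.

We use the time slice formulation of algebraic quantum field theory. A
theory consists of a net of von Neumann algebras on the line, the
\emph{Cauchy data}, and of a time evolution with finite propagation
speed, the \emph{dynamics}. In the models, the Cauchy data are those of
massive free fields. The interacting vacua are normal on each local
algebra, but they are not vector states on Fock space.

Fr\"ohlich \cite{Fro} constructed kinks between vacua which are related
by a symmetry. Schlingemann \cite{S1,S2} dispensed with the symmetry by
using the flip of two copies of the theory. The main result of \cite{S2}
(Theorem 3.2 there) gives a kink state for every pair of vacua of a model
with $P(\phi)_2$ plus Yukawa$_2$ interaction. Its proof verifies an
extendibility condition for each dynamics separately. M\"uger \cite{M3}
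constructed covariant soliton automorphisms with the local Fock property
as the only input from constructive field theory. Two problems, both
stated in \cite{S2}, remained.

\paragraph{\it Reducibility.}
The representation obtained from the flip is reducible. When no symmetry
relates the vacua, it was not known to contain an irreducible
subrepresentation. Section 5 of \cite{S2} suggests that it is, apart from
exceptional cases, an infinite multiple of a single one.

\paragraph{\it The split property for wedges.}
This property says that a type I factor lies between the algebras of two
strictly nested wedges. Together with Haag duality it implies uniqueness
of soliton sectors \cite{M2}. It is known for massive free fields
\cite{Bu,Su,M1} and, through modular nuclearity, for certain models
defined by a factorizing S-matrix \cite{Le}. To our knowledge it has not
been proved for any interacting $P(\phi)_2$ or Yukawa$_2$ vacuum.

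\medskip
We solve both problems for all vacua with a mass gap, and for every
dynamics. This is the content of parts {\it (2)} and {\it (3)} of
Theorem \ref{main}. Part {\it (1)}, the existence of a possibly mixed
kink state for every dynamics, is close to \cite{S2,M3}. We include a
proof of it because we need the state in a specific form.

The nearest results on gaps and the split property concern lattices.
Hastings \cite{Ha} proved an area law for gapped spin chains, and Matsui
\cite{Ma1} deduced the split property; see also \cite{Uk}. Brand\~ao and
Horodecki \cite{BH} derived the area law from exponential clustering.
These results require finite-dimensional sites. The extension to lattice
bosons in \cite{KK} uses quantitative tail bounds on occupation numbers.
Our hypotheses supply no such bounds, and we do not assume that any
entropy is finite. The argument runs as follows.

\paragraph{\it Step 1:}
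The split property of the \emph{free} Cauchy data turns the net into a
chain of infinite type I factors. The product of two vacua across a cut
of this chain is a kink state. Here we use the doubling device of
\cite{Fro,S1}.

\paragraph{\it Step 2:}
Let $\rho_l$ be the density matrix of a massive vacuum on $l$ consecutive
cells. We show that $-\log\rho_l$ is concentrated around its median
$s_l$, uniformly in $l$. The medians can therefore replace the entropies.
For finite-dimensional spins, concentration of this kind is due to Anshu,
Harrow and Soleimanifar \cite{AHS}. It is also the first step in the
two-dimensional area law \cite{OAI}. Those estimates depend on the local
dimension, whereas ours uses local normality and translation invariance.

\paragraph{\it Step 3:}
Fredenhagen's cluster estimate \cite{Fre} yields an inequality between
nested type I factors. Used once, it gives $\liminf s_l/l=0$. Used again,
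it gives $\inf_l\Tr\rho_l^3>0$. The passage from strict subadditivity to
sublinear growth and then to boundedness follows the pattern of
\cite{Ha,BH}.

\paragraph{\it Step 4:}
As in \cite{Ma1}, such a bound makes the half-chain algebras type I. This
gives the split property. Cutting down by minimal projections then
classifies all interpolating representations.

\section{Preliminaries}

Section \ref{cauchy} fixes the assumptions on the Cauchy data, and
Section \ref{states} describes the states. Bose and Fermi fields are
treated together.

\subsection{Cauchy Data and Dynamics}\label{cauchy}

Let $\I\mapsto\M(\I)$ be an isotonous net of infinite-dimensional von
Neumann algebras on a separable Hilbert space $\HH_0$, indexed by the
bounded open intervals. The spatial translations $\tau_{\bf x}$ are
implemented by a strongly continuous unitary group, and
$\tau_{\bf x}\M(\I)=\M(\I+{\bf x})$. The inductive limit is $C^*(\M)$.
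For a half-line $\mathcal J$, let $C^*(\M,\mathcal J)$ be the C*-algebra
generated by the $\M(\I)$ with $\I\subset\mathcal J$, and put
$\M(\mathcal J)=C^*(\M,\mathcal J)''$. For $\I=(a,b)$ we write
\[
\I_{LL}=(-\infty,a),\quad \I_L=(-\infty,b),\quad
\I_R=(a,\infty),\quad \I_{RR}=(b,\infty).
\]

The Bose--Fermi grading $\gamma$ is the adjoint action of a self-adjoint
unitary. It preserves each $\M(\I)$ and commutes with the translations.
The \emph{Bose case} is $\gamma={\rm id}$. The even and odd parts of an
operator $a$ are denoted by $a_\pm$. Two homogeneous operators
\emph{graded commute} if they anticommute when both are odd, and commute
otherwise. The graded (twisted) commutant of a $\gamma$-invariant algebra
$R$ is denoted by $R^\natural$.

\paragraph{\it Assumption:}
For each bounded interval $\I$ the following hold.
\begin{enumerate}
\item[\it (a)] $\M(\I)=(\M(\I_{LL})\vee\M(\I_{RR}))^\natural$.
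\item[\it (b)] There is a $\gamma$-invariant type I factor $N$ with
$\M(\I_{RR})\subset N\subset\M(\I_R)$.
\end{enumerate}

These are the duality and split assumptions of \cite[Section 3.2]{S2}.
They concern the reference space $\HH_0$ only. They hold for the
time-zero algebras of massive free scalar and Dirac fields, and for their
finite graded tensor products \cite{Bu,Su,S2,M1}. The canonical
intermediate factor is $\gamma$-invariant because $\gamma$ preserves the
Fock vacuum; see \cite{DL} and \cite[Section 2.1]{M1}.

A \emph{dynamics} is a one-parameter group $\al_t$ of automorphisms of
$C^*(\M)$ which commutes with $\gamma$ and with all $\tau_{\bf x}$, and
which satisfies
\[
\al_t\M(\I)\subset\M(\I+[-v|t|,v|t|])\qquad\mbox{for all }v>1 .
\]
For $x=(t,{\bf x})$ we put $\al_x=\al_t\tau_{\bf x}$ and
$|x|=|t|+|{\bf x}|$.

\subsection{Physical States}\label{states}

A state or a representation is \emph{locally normal} if it is normal on
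each $\M(\I)$. The GNS representation of a locally normal state is
locally normal and acts on a separable space. A representation satisfies
the \emph{Borchers criterion} if $\al_x$ is implemented by a strongly
continuous unitary group with spectrum in the closed forward light cone.

We use the following theorem of Borchers \cite{Bo}. If such a unitary
group normalizes a von Neumann algebra $R$, then its action on $R$ is
also implemented by such a group which lies in $R$. In particular, the
Borchers criterion passes to subrepresentations.

A \emph{vacuum} is a locally normal, $\al_x$-invariant state $\om$, with
GNS triple $(\HH,\pi,\Om)$, for which the group
$U(x)\pi(a)\Om=\pi(\al_xa)\Om$ is strongly continuous and has spectrum in
the closed forward light cone. We write $U(t,0)=U(t)=e^{itH}$.

Every vacuum is even. Indeed, a self-adjoint odd local operator $a$ has
$n$ mutually anticommuting translates. Their sum has norm at most
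$\sqrt n\|a\|$, so $\om(a)=0$.

\begin{Def}
A vacuum is \emph{massive} if it is pure and $H\geq m$ on $\Om^\perp$ for
some $m>0$. It has the \emph{split property for wedges} if, for each
bounded interval $\I$, there is a type I factor between
$\pi(C^*(\M,\I_{RR}))''$ and $\pi(C^*(\M,\I_R))''$, and likewise for
$\I_{LL}\subset\I_L$.
\end{Def}

These half-line algebras are the algebras of the wedges based on the
half-lines. By covariance, the property extends to every pair of strictly
nested wedges.

\section{On the Existence and Uniqueness of Kink Sectors}

We state the theorem in Section \ref{result} and introduce the chain of
type I factors in Section \ref{tech}. The three parts of the theorem are
proved in Sections \ref{exist}, \ref{split} and \ref{decomp}.

\subsection{The Main Result}\label{result}

\begin{Def}
Let $\om_1,\om_2$ be vacua with GNS triples $(\HH_j,\pi_j,\Om_j)$. As in
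\cite{S2}, a locally normal state is a \emph{kink state} for
$(\om_1,\om_2)$ if its GNS representation $\pi$ satisfies the Borchers
criterion and, for some bounded interval $\I$, there are unitary
equivalences
\begin{equation}\label{interp}
\pi|_{C^*(\M,\I_{LL})}\cong\pi_1|_{C^*(\M,\I_{LL})},\qquad
\pi|_{C^*(\M,\I_{RR})}\cong\pi_2|_{C^*(\M,\I_{RR})} .
\end{equation}
More generally, a locally normal representation $\pi$ is called
\emph{interpolating} if, for some $\I$, each left-hand side in
(\ref{interp}) is contained in a multiple of the corresponding right-hand
side. No covariance is required here.
\end{Def}

\begin{The}\label{main}
Let $\M$ satisfy the Assumption, let $\al$ be any dynamics, and let
$\om_1,\om_2$ be vacua.
\begin{enumerate}
\item[(1)] For each bounded interval $\I$ there is a kink state which
equals $\om_1$ on $C^*(\M,\I_{LL})$ and $\om_2$ on $C^*(\M,\I_{RR})$.
\item[(2)] Every massive vacuum has the split property for wedges.
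\item[(3)] If $\om_1$ and $\om_2$ are massive, there is a pure kink state
for $(\om_1,\om_2)$. Let $\pi_{12}$ be its GNS representation. Every
interpolating representation is a direct sum of copies of $\pi_{12}$ and
$\pi_{12}\circ\gamma$. In the Bose case there is thus exactly one
irreducible kink sector for $(\om_1,\om_2)$.
\end{enumerate}
\end{The}

\subsection{Technical Preliminaries}\label{tech}

We call a $\gamma$-invariant type I factor a \emph{block}. On a block
$K\cong\B(V)$ the grading is implemented by a self-adjoint unitary
$\Gamma_K\in K$. For blocks $K\subset L$ put
$L\ominus K=L\cap K^\natural$. The map
\begin{equation}\label{klein}
K'\cap L\to L\ominus K,\qquad b\mapsto b_++\Gamma_Kb_-
\end{equation}
is an isomorphism which fixes the even elements. Hence $L\ominus K$ is a
block and $L=K\vee(L\ominus K)$.

Conversely, let $K\cong\B(V)$ and $E\cong\B(W)$ be graded commuting
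blocks. Then $K\vee E\cong\B(V\otimes W)$, where $a\in K$ and $b\in E$
act as
\begin{equation}\label{tensor}
a\otimes1\qquad\mbox{and}\qquad 1\otimes b_++\Gamma_K\otimes b_- ,
\end{equation}
and $(K\vee E)\ominus K=E$. It follows that grading preserving
isomorphisms of $K$ and $E$ onto another such pair extend jointly to
$K\vee E$.

We fix an origin and a common unit of length and time; both are
arbitrary. Choose $N$ as in {\it (b)} for $\I=(0,\frac12)$. For integers
$j<k$ define the blocks
\[
K[j,k]=\tau_j(N)\ominus\tau_k(N),\qquad K_l=K[0,l].
\]
For $j<k<l$, the blocks $K[j,k]$ and $K[k,l]$ graded commute and generate
$K[j,l]$. Assumption {\it (a)} gives
\begin{equation}\label{sandwich}
\M((j+\tfrac12,k))\subset K[j,k]\subset\M((j,k+\tfrac12)).
\end{equation}
So these blocks are infinite-dimensional, their union is dense in
$C^*(\M)$, and
\begin{equation}\label{cone}
\al_xK[j,k]\subset K[j-r,k+r]\qquad\mbox{if }|x|\leq r-1 .
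\end{equation}
We write $\A_{<k}$ and $\A_{>k}$ for the norm closures of
$\bigcup_jK[j,k]$ and $\bigcup_lK[k,l]$.

A vacuum representation is normal and faithful on each $K[j,k]$. Thus, as
soon as a vacuum exists, $\al_x$ is normal on these blocks, and
$x\mapsto\al_x(a)$ is $\sigma$-strongly continuous for local $a$.

The next lemma says that a small translation of a long block affects only
its two ends, in a way which does not depend on the length. Fix an
integer $r\geq2$. For $l\geq6r$ and $|x|\leq r-1$ put
\[
L_l=K[-r,l+r],\qquad E_l(x)=L_l\ominus\al_x(K_l).
\]
Let
\[
\kappa_l:L_{6r}\to K[-r,3r]\vee K[l-3r,l+r]
\]
be the isomorphism which is the identity on $K[-r,3r]$ and equals
$\tau_{l-6r}$ on $K[3r,7r]$.

\begin{Lem}\label{collar}
\begin{enumerate}
\item[(1)] $E_l(x)=\kappa_l(E_{6r}(x))$.
\item[(2)] For each vacuum $\om$, the normal states $\om\circ\kappa_l$,
$l\geq6r$, of $L_{6r}$ form a relatively norm compact set.
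\end{enumerate}
\end{Lem}

\begin{proof}
{\it (1)} By (\ref{cone}) for $-x$, the block $\al_x(K_l)$ contains
$K[r,l-r]$. Hence
\[
E_l(x)\subset C_l:=K[-r,r]\vee K[l-r,l+r].
\]
The block $\al_xK[2r,l-2r]$ lies in $K[r,l-r]$, so it graded commutes
with $C_l$. Therefore
\[
E_l(x)=C_l\cap(\al_xK[0,2r])^\natural\cap(\al_xK[l-2r,l])^\natural .
\]
We have $\al_xK[0,2r]\subset K[-r,3r]$ and
$\al_xK[l-2r,l]\subset K[l-3r,l+r]$. These two blocks and $C_l$ are thus
the images under $\kappa_l$ of the corresponding blocks for $l=6r$.

{\it (2)} The restrictions of $\om\circ\kappa_l$ to $K[-r,3r]$ and to
$K[3r,7r]$ do not depend on $l$. Choose in each of these blocks an even
projection of finite rank with expectation at least $1-\epsilon$. Their
product $q$ has finite rank in $L_{6r}$, and
$\om(\kappa_l(q))\geq1-2\epsilon$ for all $l$. So $\om\circ\kappa_l$ is
within $2\sqrt{2\epsilon}$ of its compression by $q$. These compressions
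form a bounded subset of a finite-dimensional space.
\end{proof}

\subsection{Kink States for an Arbitrary Dynamics}\label{exist}

\begin{Pro}\label{product}
For any vacua $\om_1,\om_2$ there is a kink state $\om$ with
\begin{equation}\label{prod}
\om(ab)=\om_1(a)\om_2(b),\qquad a\in\A_{<0},\ b\in\A_{>0}.
\end{equation}
Its GNS representation is equivalent to $\pi_1$ on $\A_{<0}$ and to
$\pi_2$ on $\A_{>0}$.
\end{Pro}

\begin{proof}
{\it The state.}
Let $\Gamma_1$ implement $\gamma$ on $\HH_1$, with $\Gamma_1\Om_1=\Om_1$.
On $\HH_1\otimes\HH_2$ consider the graded commuting representations
\[
\Pi_1(a)=\pi_1(a)\otimes1,\qquad
\Pi_2(a)=1\otimes\pi_2(a_+)+\Gamma_1\otimes\pi_2(a_-).
\]
Both are covariant under $U=U_1\otimes U_2$, which satisfies the spectrum
condition and fixes $\Psi=\Om_1\otimes\Om_2$.

For a local block $K\cong\B(V)$, identify
$K^{(2)}=\Pi_1(K)\vee\Pi_2(K)$ with $\B(V\otimes V)$ as in
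(\ref{tensor}). The graded flip
$v\otimes w\mapsto(-1)^{\deg v\deg w}w\otimes v$ is an even self-adjoint
unitary $F(K)\in K^{(2)}$ with
\[
F(K)\Pi_1(a)F(K)=\Pi_2(a),\qquad a\in K.
\]
These properties determine $F(K)$ up to a sign. Consequently
\begin{equation}\label{flips}
F(K\vee E)=\pm F(K)F(E),\qquad U(x)F(K)U(x)^*=\pm F(\al_xK)
\end{equation}
for graded commuting local blocks $K,E$.

Put $\xi_l=F(K_l)\Psi$. For $l\geq n$, the state
$\langle\xi_l,\Pi_1(\cdot)\xi_l\rangle$ on $K[-n,n]$ is normal and
satisfies (\ref{prod}). It is therefore independent of $l$. This defines
an even, locally normal state $\om$ of $C^*(\M)$.

\smallskip
{\it A uniform continuity estimate.}
Take $r=2$, $|x|\leq1$ and $l\geq12$. Applying (\ref{flips}) to the two
decompositions of $L_l$, we find
\[
z_l(x):=F(K_l)\,U(x)F(K_l)U(x)^*=\pm F(E_l(0))F(E_l(x)).
\]
Let $\kappa_l^{(2)}$ be the isomorphism on $L_{12}^{(2)}$ which sends
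$\Pi_j(a)$ to $\Pi_j(\kappa_la)$. Lemma \ref{collar}{\it (1)} gives
$z_l(x)=\pm\kappa_l^{(2)}(z_{12}(x))$. Both $z_l(x)$ and
$\kappa_l^{(2)}(z_{12}(x))$ are strongly continuous in $x$ and equal $1$
at $x=0$, so the sign is $+$.

The states $\langle\Psi,\kappa_l^{(2)}(\cdot)\Psi\rangle$ are the
products of $\om_1\circ\kappa_l$ and $\om_2\circ\kappa_l$. By Lemma
\ref{collar}{\it (2)} they form a relatively norm compact set. Since
$z_{12}(x)\to1$ strongly, we obtain
\begin{equation}\label{equi}
\sup_{l\geq12}\|U(x)\xi_l-\xi_l\|
=\sup_{l\geq12}\|(z_l(x)-1)\Psi\|\longrightarrow0\qquad(x\to0).
\end{equation}

\smallskip
{\it Positivity of the energy.}
Let $\Pi_1$ and $U$ act termwise on the Hilbert space ultrapower of
$\HH_1\otimes\HH_2$ along a free ultrafilter. The vector
$\xi=(\xi_l)_{l\geq12}$ induces $\om$. Call a bounded sequence $(\eta_l)$
regular if $\sup_l\|U(x)\eta_l-\eta_l\|\to0$ as $x\to0$. For local $a$,
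\[
\|(U(x)-1)\Pi_1(a)\xi_l\|\leq\|a\|\,\|U(x)\xi_l-\xi_l\|
+\|\Pi_1(\al_xa-a)\xi_l\| .
\]
For $|x|\leq1$, the last term is independent of $l$ once $l$ is large,
and for each $l$ it tends to zero with $x$. By (\ref{equi}), all
sequences $U(y)\Pi_1(a)\xi$ are regular. Their closed span
$\widetilde\HH$ is invariant under $\Pi_1$ and $U$, and $U$ is strongly
continuous on it.

Let $g\in L^1(\mathbb R^2)$ have a Fourier transform which vanishes on
the closed forward cone. Then $\int g(x)U(x)\eta_l\,dx=0$ for each $l$.
For a regular sequence these integrals are approximated by finite sums,
uniformly in $l$. So $\int g(x)U(x)\,dx$ vanishes on $\widetilde\HH$,
which is the spectrum condition. The GNS representation of $\om$ is a
subrepresentation of $\Pi_1$ on $\widetilde\HH$, and hence satisfies the
Borchers criterion.

\smallskip
{\it Interpolation.}
Let $\varphi$ be any even locally normal state, with GNS triple
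$(\HH,\pi,\Om)$. The central support of $\Om$ in $\pi(\A_{<0})''$ is
even. It therefore commutes with $\pi(\A_{>0})$, and so with
$\pi(C^*(\M))$. Since it fixes $\Om$, it equals $1$. Thus
$\pi|_{\A_{<0}}$ is quasi-equivalent to the GNS representation of
$\varphi|_{\A_{<0}}$. It has infinite multiplicity, because its commutant
contains the twisted copy of $\pi(K_1)$, an infinite type I factor.

Apply this to $\om$ and $\om_1$, which agree on $\A_{<0}$.
Quasi-equivalent representations of infinite multiplicity on separable
spaces are unitarily equivalent. The same argument applies to $\om$ and
$\om_2$ on $\A_{>0}$.
\end{proof}

By (\ref{sandwich}), this proves Theorem \ref{main}{\it (1)} for
$\I=(0,\frac12)$. The origin and the unit were arbitrary, so it holds for
every $\I$.

\subsection{When Does a Vacuum Have the Split Property?}\label{split}

In this section $\om$ is a massive vacuum with gap $m$, and
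$\mu=2m/\pi$. We identify local blocks with their images on the GNS space
$\HH$.

For a type I factor $K\subset\B(\HH)$, let $\rho_K\in K$ be the density
matrix of $\Om$ with respect to the canonical trace of $K$, and put
$h_K=-\log\rho_K\geq0$. We regard commuting self-adjoint operators as
random variables, with their joint spectral distribution in $\Om$, and
write $\Prob$ and $\EE$ accordingly. The variable $h_K$ is almost surely
finite, though its mean may be infinite.

Let $L$ be a type I factor. The Schmidt decomposition of $\Om$ for $L$
and $L'$ shows that
\begin{equation}\label{mirror}
f(h_L)\Om=f(h_{L'})\Om
\end{equation}
for bounded Borel functions $f$. It also shows that, for each positive
trace class element $\theta$ of $L$,
\begin{equation}\label{moments}
\EE\big[\theta\,e^{h_{L'}}\big]\leq\Tr_L\theta,\qquad
\EE\big[\theta^{1/2}e^{h_{L'}/2}\big]=\Tr_L(\theta^{1/2}\rho_L^{1/2}).
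\end{equation}

\begin{Lem}\label{nested}
Let $K\subset L$ be type I factors on $\HH$. Let $\sigma=e^{-k}$ be a
density matrix in $K'\cap L$, with $k$ almost surely finite. Let $p_i$ be
the nonzero eigenvalues of $\rho_K$.
\begin{enumerate}
\item[(1)] $\Prob(|h_K-h_{L'}|>k+v)\leq2e^{-v}$ for all $v>0$.
\item[(2)] If $U(t)KU(t)^*\subset L$ for $|t|\leq T$, where $T>0$, then
for all $u\geq0$
\[
\Big(\EE\big[{\bf 1}_{\{h_K\geq u\}}\,e^{(h_{L'}-h_K-k)/2}\big]\Big)^2
\leq\sum_{p_i\leq e^{-u}}p_i^3+e^{-\mu T}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
{\it (1)} Apply the first relation in (\ref{moments}) to
$\rho_K\sigma\in L$ and to $\sigma\rho_{L'}\in K'$. This gives
$\EE\,e^{\pm(h_{L'}-h_K)-k}\leq1$, and Markov's inequality yields the
claim.

{\it (2)} Put $X=\rho_L^{1/2}$. We first show that for $a\in K$
\begin{equation}\label{cluster}
\Tr_L(Xa^*Xa)\leq|\langle\Om,a\Om\rangle|^2
+e^{-\mu T}\|a\Om\|\,\|a^*\Om\| .
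\end{equation}
Let $\Om=\sum_i\lambda_i^{1/2}v_i\otimes w_i$ be the Schmidt
decomposition for $L$ and $L'$. Define
\[
b=1\otimes\sum_{i,j}\langle v_j,av_i\rangle\,|w_i\rangle\langle w_j|
\ \in L' .
\]
Then $\langle a\Om,b\Om\rangle=\Tr_L(Xa^*Xa)$ and
$\langle\Om,b\Om\rangle=\langle\Om,a\Om\rangle$. Moreover
$\|b\Om\|\leq\|a^*\Om\|$ and $\|b^*\Om\|\leq\|a\Om\|$.

We now use the argument of \cite{Fre}. Let $Q$ be the projection onto
$\Om^\perp$. For $|t|\leq T$, the operator $b$ commutes with
$U(t)a^*U(t)^*$, so
\[
G(t):=\langle a\Om,e^{-itH}Qb\Om\rangle
=\langle b^*\Om,e^{itH}Qa^*\Om\rangle .
\]
The two expressions continue to the lower and the upper half-plane,
respectively. Hence $G$ is holomorphic in the disc $|z|<T$ and continuous
on its closure, with
\[
|G(z)|\leq e^{-m|{\rm Im}\,z|}\|a\Om\|\,\|a^*\Om\| .
\]
The mean of $|{\rm Im}\,z|$ over the boundary circle is $2T/\pi$. Since
$\log|G|$ is subharmonic, (\ref{cluster}) follows.

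Let $e_{ij}$ be matrix units of $K$ which diagonalize $\rho_K$, and write
$X=\sum e_{ij}\otimes X_{ij}$ in $L=K\olt(K'\cap L)$. For a finite set
$J$ of indices with $0<p_i\leq e^{-u}$, put
$Y_J=\sum_{i\in J}p_i^{1/2}X_{ii}$. By the second relation in
(\ref{moments}), the expectation to be estimated equals
$\sup_J\Tr(\sigma^{1/2}Y_J)$. The Cauchy--Schwarz inequality and
(\ref{cluster}), with $a=e_{ij}$, give
\begin{align*}
\big(\Tr(\sigma^{1/2}Y_J)\big)^2\leq\Tr\,Y_J^2
&=\sum_{i,j\in J}\sqrt{p_ip_j}\;\Tr_L(Xe_{ji}Xe_{ij})\\
&\leq\sum_{i,j\in J}\sqrt{p_ip_j}\,
\big(\delta_{ij}p_i^2+e^{-\mu T}\sqrt{p_ip_j}\big)
\leq\sum_{i\in J}p_i^3+e^{-\mu T}.\qedhere
\end{align*}
\end{proof}

We abbreviate $\rho_l=\rho_{K_l}$ and $h_l=h_{K_l}$, and choose a median
$s_l\in[0,\infty)$ of $h_l$. The density matrices of local blocks are
even, because $\om$ is. In particular, by (\ref{klein}), $K'\cap L$ and
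$L\ominus K$ have the same density matrix.

\begin{Lem}\label{conc}
$\displaystyle\lim_{\Delta\to\infty}\ \sup_l\
\Prob(|h_l-s_l|>\Delta)=0$.
\end{Lem}

\begin{proof}
Put $T=4/m$ and fix an integer $r\geq T+1$. It suffices to consider
$l\geq6r$. The operator $T^{-1}\int_0^TU(t)\,dt$ has norm at most
$2/(mT)=1/2$ on $\Om^\perp$. Hence
\begin{equation}\label{gap}
\|Q\xi\|\leq\frac2T\int_0^T\|U(t)\xi-\xi\|\,dt,\qquad\xi\in\HH .
\end{equation}

Fix $t\in[0,T]$ and write $E_l(t)$ for $E_l((t,0))$. By Lemma
\ref{collar}, the restrictions of $\om$ to the blocks $E_l(t)$ are
isomorphic to a relatively compact family of normal states of one type I
factor. Given $\epsilon>0$, there is therefore an $n$, independent of
$l$, such that the $n$ largest eigenvalues of $\rho_{E_l(t)}$ have sum at
least $1-\epsilon$. It follows that
\[
\Prob(h_{E_l(t)}>u)\leq\epsilon+ne^{-u}.
\]
So the variables $h_{E_l(t)}$, $l\geq6r$, form a tight family. By Lemma
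\ref{nested}{\it (1)}, so do the variables
\[
D_l(t)=|h_{\al_t(K_l)}-h_{L_l'}|,\qquad l\geq6r .
\]

Let $f(h)=\max(-1,\min(1,(h-s_l)/\Delta))$ and
$\xi_{l,\Delta}=f(h_l)\Om$. Invariance of $\Om$ gives
$U(t)\xi_{l,\Delta}=f(h_{\al_t(K_l)})\Om$. We compare both vectors with
$f(h_{L_l'})\Om$ and obtain
\[
\|U(t)\xi_{l,\Delta}-\xi_{l,\Delta}\|\leq
\big(\EE\min(2,D_l(t)/\Delta)^2\big)^{1/2}
+\big(\EE\min(2,D_l(0)/\Delta)^2\big)^{1/2}.
\]
For each $t$, the supremum over $l$ of the left-hand side thus tends to
zero as $\Delta\to\infty$. This supremum is lower semicontinuous in $t$
and at most $2$. Dominated convergence and (\ref{gap}) give
$\sup_l\|Q\xi_{l,\Delta}\|\to0$.

Now $\|Q\xi_{l,\Delta}\|^2$ is the variance of $f(h_l)$, and $0$ is a
median of $f(h_l)$. A mean and a median differ by at most one standard
deviation. Therefore
\[
\Prob(|h_l-s_l|>\Delta)\leq\EE f(h_l)^2\leq2\|Q\xi_{l,\Delta}\|^2 .
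\qedhere
\]
\end{proof}

From now on we fix $\Delta$ such that
\begin{equation}\label{eighth}
\Prob(|h_l-s_l|>\Delta)\leq\tfrac18\qquad\mbox{for all }l.
\end{equation}

\begin{Lem}\label{sublinear}
$\liminf_{l\to\infty}s_l/l=0$.
\end{Lem}

\begin{proof}
Otherwise there is $\epsilon\in(0,\mu/2]$ with $s_l\geq2\epsilon l$ for
all large $l$. Apply Lemma \ref{nested}{\it (2)} with
\[
K=K[l,2l],\quad L=K[0,3l],\quad k=h_{K[0,l]}+h_{K[2l,3l]},\quad
T=l-1,\quad u=\epsilon l .
\]
This is allowed by (\ref{cone}), and because the two even density
matrices multiply to a density matrix of $K'\cap L$. The right-hand side
of the lemma is at most $(1+e^\mu)e^{-2\epsilon l}$.

The variable $h_K$ and the two summands of $k$ are each distributed like
$h_l$. By (\ref{mirror}), $h_{L'}$ is distributed like $h_{3l}$. By
(\ref{eighth}), with probability at least $1/2$ all four are within
$\Delta$ of their medians. For large $l$ this event implies
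$h_K\geq\epsilon l$. Hence
\[
\tfrac14\exp(s_{3l}-3s_l-4\Delta)\leq(1+e^\mu)e^{-2\epsilon l}.
\]
For all large $l$ we conclude that
\[
\frac{s_{3l}}{3l}\leq\frac{s_l}{l}-\frac{\epsilon}{3}.
\]
Iteration along $l,3l,9l,\dots$ contradicts the nonnegativity of the
medians.
\end{proof}

\begin{Pro}\label{purity}
$\inf_l\Tr\rho_l^3>0$.
\end{Pro}

\begin{proof}
For $n\geq2$ and any $l$, take
\[
K=K_l,\qquad L=K[-n,l+n],\qquad k=h_{K[-n,0]}+h_{K[l,l+n]} .
\]
By (\ref{eighth}), $k\leq2s_n+2\Delta$ with probability at least $3/4$.
By Lemma \ref{nested}{\it (1)}, $h_{L'}-h_K\geq-k-\log8$ with probability
at least $3/4$. So with probability at least $1/2$,
\[
h_{L'}-h_K-k\geq-4s_n-4\Delta-\log8 .
\]
Lemma \ref{nested}{\it (2)}, with $u=0$ and $T=n-1$, now gives
\[
\Tr\rho_l^3\geq\tfrac1{32}\,e^{-4s_n-4\Delta}-e^{-\mu(n-1)} .
\]
The right-hand side does not depend on $l$. By Lemma \ref{sublinear}
there are arbitrarily large $n$ with $s_n\leq\mu n/8$, and for a
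sufficiently large such $n$ it is positive.
\end{proof}

We turn to the half-chain algebras. The alternative in the next
proposition is familiar from fermion chains \cite{Ma2,BO}. The use of the
flip goes back to Sakai's characterization of type I factors \cite{Sa}.

\begin{Pro}\label{typeI}
Let $R$ be $\pi(\A_{>k})''$ or $\pi(\A_{<k})''$, and let $R_+$ be its
even part. Then one of the following holds.
\begin{enumerate}
\item[(i)] $R$ is a type I factor.
\item[(ii)] $R_+$ is a type I factor and $R=R_++R_+z$, where $z$ is an
odd, central, self-adjoint unitary.
\end{enumerate}
In the Bose case only (i) occurs.
\end{Pro}

\begin{proof}
We treat $R=\pi(\A_{>0})''$; the other cases are the same. An even
central element of $R$ also commutes with $\pi(\A_{<0})$. It is a scalar,
since $\pi$ is irreducible. The product of two odd central elements is
therefore a scalar too. So the center is either trivial, or spanned by
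$1$ and an odd self-adjoint unitary $z$. In the second case
$R=R_++R_+z$, and each of the two central summands of $R$ is isomorphic
to $R_+$. It remains to find one central summand of type I.

Let $S_l\in K_l\olt K_l$ be the ordinary, ungraded flip on
$\HH\otimes\HH$. Then
\[
\langle\Om\otimes\Om,S_l(\Om\otimes\Om)\rangle
=\Tr\rho_l^2\geq\Tr\rho_l^3 .
\]
By Proposition \ref{purity}, a weak limit point $S\in R\olt R$ of $(S_l)$
is nonzero. It satisfies $S(a\otimes b)=(b\otimes a)S$ for $a,b$ in any
$K_n$, and hence for all $a,b\in R$.

If $p,q$ are distinct minimal central projections, this relation forces
$S(p\otimes q)=0$. So $S(p\otimes p)\neq0$ for some minimal central
projection $p$. Since $S^*S$ and $SS^*$ are central, $S(p\otimes p)$ is a
multiple of a unitary $W$ in the factor $Rp\olt Rp$.

On $p\HH\otimes p\HH$, the map $\Ad\,W$ fixes $(Rp)'\otimes1$ and sends
$Rp\otimes1$ onto $1\otimes Rp$. It therefore sends $\B(p\HH)\otimes1$
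onto $(Rp)'\olt Rp$. A tensor product of factors is of type I only if
both factors are. Thus $Rp$ is of type I.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $R=\pi(\A_{>k})''$. We claim that there is a $\gamma$-invariant type
I factor $\mathcal N_k$ with
\begin{equation}\label{between}
\pi(\A_{>k})''\subset\mathcal N_k\subset\pi(\A_{>k-2})'' .
\end{equation}
In case {\it (i)} take $\mathcal N_k=R$.

In case {\it (ii)} the grading is nontrivial on the cell $K_1\cong\B(V)$.
As $V$ is infinite-dimensional, so are both graded components of
$V\otimes V$. Hence $K[k-2,k]$ contains an odd self-adjoint unitary $w$.
It anticommutes with $z$, so $w$ and $z$ generate a $2\times2$ matrix
algebra, which commutes with $R_+$. Take
$\mathcal N_k=R_+\vee\{w,z\}''$.

By (\ref{sandwich}), the inclusion (\ref{between}) is the split property
for the interval $(k-2,k+\frac12)$. The origin and the unit were
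arbitrary, so it holds for every interval. Left half-lines are treated in
the same way.
\end{proof}

\subsection{The Decomposition of Interpolating Representations}
\label{decomp}

Let $\om_1$ and $\om_2$ be massive vacua.

\begin{Pro}\label{class}
Every interpolating representation is a direct sum of irreducible ones.
If $\pi$ and $\tilde\pi$ are irreducible and interpolating, then
$\tilde\pi\cong\pi$ or $\tilde\pi\cong\pi\circ\gamma$.
\end{Pro}

\begin{proof}
Let $\pi$ be an interpolating representation on $\HH$. For all large $n$,
its restrictions to $\A_{<-n}$ and $\A_{>n}$ extend to normal
representations $\nu_1$ and $\nu_2$ of
\[
R_1=\pi_1(\A_{<-n})'',\qquad R_2=\pi_2(\A_{>n})'' .
\]
Put $K=K[-n,n]$. By normality, $\nu_1$, $\pi|_K$ and $\nu_2$ still
satisfy the graded commutation relations. The products
\[
\nu_1(a)\pi(b)\nu_2(c),\qquad a\in R_1,\ b\in K,\ c\in R_2,
\]
thus span a $*$-algebra $D$. It is weakly dense in $\pi(C^*(\M))''$,
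because $\pi$ is locally normal.

By Proposition \ref{typeI}, the even parts of $R_1$, $K$ and $R_2$
contain minimal projections $e_1$, $e$ and $e_2$. Each has central
support $1$ in the full algebra. We have $eKe=\mathbb Ce$. The algebra
$e_jR_je_j$ is spanned by $e_j$ in case {\it (i)}, and by $e_j$ and
$e_jz_j$ in case {\it (ii)}. Define the projection
\[
p=\nu_1(e_1)\pi(e)\nu_2(e_2).
\]
Since the central supports are $1$, the set $Dp\HH$ is total in $\HH$.
Moreover,
\begin{equation}\label{corner}
p\,\nu_1(a)\pi(b)\nu_2(c)\,p=\nu_1(e_1ae_1)\pi(ebe)\nu_2(e_2ce_2).
\end{equation}
Let $d\in\{0,1,2\}$ be the number of indices $j$ for which $R_j$ is in
case {\it (ii)}. The corresponding operators $p\nu_j(z_j)$ are
anticommuting self-adjoint unitaries on $p\HH$. They define a
representation of the complex Clifford algebra $\mathrm{Cl}_d$, whose
image is $pDp$ by (\ref{corner}).

Decompose $p\HH$ into irreducible $\mathrm{Cl}_d$-modules $V_i$. The
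closed spans of the sets $DV_i$ are mutually orthogonal, because
$pDp\,V_i\subset V_i$, and their sum is $\HH$. Each of them is
irreducible. Indeed, an operator on it which commutes with $D$ preserves
$V_i$, the range of $p$ in this subspace. It is then a scalar on $V_i$,
and hence on $DV_i$. This proves the first assertion.

For two interpolating representations $\pi,\tilde\pi$, use the same $n$
and the same $e_1,e,e_2$. Suppose that a unitary
$w:p\HH\to\tilde p\tilde\HH$ intertwines the Clifford representations. By
(\ref{corner}) and the graded commutation relations, the map
\[
\nu_1(a)\pi(b)\nu_2(c)\xi\mapsto
\tilde\nu_1(a)\tilde\pi(b)\tilde\nu_2(c)w\xi,\qquad\xi\in p\HH,
\]
preserves scalar products. It extends to a unitary, which intertwines
$\pi$ and $\tilde\pi$ by local normality.

The algebras $\mathrm{Cl}_0=\mathbb C$ and
$\mathrm{Cl}_2=M_2(\mathbb C)$ have one irreducible representation each.
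The algebra $\mathrm{Cl}_1$ has two, distinguished by the sign of the
generator. Finally, $\pi\circ\gamma$ is interpolating because the vacua
are even, and passing from $\pi$ to $\pi\circ\gamma$ reverses this sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By Proposition \ref{class}, the GNS representation of the state in
Proposition \ref{product} has an irreducible subrepresentation
$\pi_{12}$. It is interpolating, and it inherits the Borchers criterion.
By Proposition \ref{class} again, every interpolating representation is a
direct sum of copies of $\pi_{12}$ and $\pi_{12}\circ\gamma$.

It remains to check the unitary equivalences (\ref{interp}). The
restriction of $\pi_{12}$ to $\A_{>0}$ extends to a normal representation
of $\pi_2(\A_{>0})''$. This algebra contains the graded commuting type I
factors $\pi_2(K_1)$ and $\mathcal N_3$, the latter from (\ref{between}).
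Since $K_1$ is infinite-dimensional, (\ref{tensor}) shows that
$\mathcal N_3$ has countably infinite multiplicity both in $\pi_{12}$ and
in $\pi_2$. The two representations are therefore equivalent on
$\mathcal N_3$, and so on $\A_{>3}$. In the same way, $\pi_{12}$ and
$\pi_1$ are equivalent on $\A_{<-3}$. Hence every unit vector in the
space of $\pi_{12}$ induces a pure kink state.
\end{proof}

\section{Application to Quantum Field Theory Models}

Theorem \ref{main} takes three facts from constructive field theory: the
finite propagation speed of the dynamics, the local Fock property of the
vacua and, for parts {\it (2)} and {\it (3)}, the mass gap. The form of
the interaction plays no role.

\subsection{Kink Sectors in $P(\phi)_2$-Models}

The $P(\phi)_2$ time evolution is a dynamics of the Cauchy data of the
massive free scalar field; see \cite[Section 2.2]{S2}. As in \cite{S2},
vacua are understood to be locally Fock, a property established by Glimm
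and Jaffe \cite{GJ}. A mass gap is known at weak coupling \cite{GJS1}, in
the two pure phases of $\phi^4_2$ deep in the broken regime \cite{GJS2},
and in the low temperature phases constructed by Imbrie \cite{Im}. The
latter need not be related by a symmetry.

\begin{Cor}
In a $P(\phi)_2$-model the following statements hold.
\begin{enumerate}
\item[(1)] Every massive vacuum has the split property for wedges.
\item[(2)] For each ordered pair of massive vacua there is exactly one
irreducible kink sector. It is the vacuum sector if the two vacua
coincide. Thus $n$ distinct massive vacua are connected by exactly
$n(n-1)$ irreducible kink sectors other than the vacuum sectors.
\item[(3)] Let $\beta^{\I}$ be the automorphism of the two-fold theory
constructed in \cite{S2}, which is trivial on $\I_{LL}$ and is the flip
on $\I_{RR}$. For massive $\om_1,\om_2$, the representation
\[
a\mapsto(\pi_1\otimes\pi_2)(\beta^{\I}(a\otimes1))
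\]
is an infinite multiple of $\pi_{12}$.
\end{enumerate}
\end{Cor}

\begin{proof}
Statements {\it (1)} and {\it (2)} follow from Theorem \ref{main}.
Different pairs give different sectors, because
$\pi_{12}(\tau_{\bf x}a)$ converges weakly to $\om_1(a)1$ as
${\bf x}\to-\infty$ and to $\om_2(a)1$ as ${\bf x}\to+\infty$.

The representation in {\it (3)} is locally normal. It equals
$\pi_1\otimes1$ on $\I_{LL}$ and $1\otimes\pi_2$ on $\I_{RR}$. So it is
interpolating, and hence a multiple of $\pi_{12}$. Its commutant contains
the image of $1\otimes K_1$, so the multiplicity is infinite.
\end{proof}

Statement {\it (3)} confirms, for massive vacua, the expectation
expressed in \cite[Section 5]{S2}.

\subsection{Kink Sectors in Models with Yukawa$_2$ Interaction}

Here the Cauchy data are those of a massive free scalar field and a
massive free Dirac field. For the dynamics and the local Fock property
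see \cite{Sch} and \cite[Section 4.2]{S2}. For the mass gap at weak
coupling see \cite{MS,CR}. Let $g$ be the gauge automorphism
$\psi\mapsto i\psi$, so that $g^2=\gamma$.

\begin{Cor}
In a model with Yukawa$_2$ plus $P(\phi)_2$ interaction, every massive
vacuum has the split property for wedges. Each ordered pair of massive
vacua has one or two irreducible kink sectors. If both vacua are
$g$-invariant, there is exactly one.
\end{Cor}

\begin{proof}
Only the last statement is not contained in Theorem \ref{main}. If both
vacua are $g$-invariant, then $\pi\mapsto\pi\circ g$ permutes the classes
of irreducible interpolating representations. There are at most two, so
$g^2$ acts trivially. Hence $\pi_{12}\circ\gamma\cong\pi_{12}$.
\end{proof}

\subsection{Wess--Zumino Models}

For the $N=2$ Wess--Zumino models, kink states are obtained in
\cite[Section 4.5]{S2} when the superpotential is cubic. For higher
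degree, the result there is conditional on the extendibility of the
dynamics. Theorem \ref{main} does not need this condition. Whenever the
infinite volume time evolution is a dynamics in the sense of Section
\ref{cauchy}, any two locally Fock vacua are interpolated by a kink
state. If they are massive, they have the split property for wedges and
the kink state can be chosen pure.

\section{Conclusion and Outlook}

A mass gap carries the split property for wedges from the free Cauchy
data over to an interacting vacuum. The kink sectors between massive
vacua are then fixed by their two asymptotic vacua, up to the Bose--Fermi
automorphism. We close with two questions which are not settled here.

\paragraph{Vacua without a mass gap:}
For these we have proved only part {\it (1)} of Theorem \ref{main}. The
split property cannot be bypassed in part {\it (3)}. In the Bose case,
for pure vacua, the state (\ref{prod}) generates the factor
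$\pi_1(\A_{<0})''\olt\pi_2(\A_{>0})''$. Its representation has an
irreducible subrepresentation only if both half-chain algebras are of
type I. It would be interesting to know whether, conversely, the split
property for wedges forces a mass gap.

\paragraph{Kinks as particles:}
We have shown that $\pi_{12}$ has positive energy. We have not shown that
its energy-momentum spectrum contains an isolated mass shell. That would
be the starting point for a scattering theory of these kinks.

\end{document}
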